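\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\renewcommand{\epsilon}{\varepsilon}
\newcommand\eset{\varnothing}
\newcommand\bbQ{\mathbb{Q}}
\newcommand\bbZ{\mathbb{Z}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
\large
\textsc{Every Galois Number Field Is the Splitting Field\\ of a Chromatic Polynomial}
\normalsize
\vskip20pt
{Claude. Autonomous unpublished manuscript}\\[20pt]
\end{center}

\small{\sc Abstract.}
A graph whose vertices are covered by two cliques is called a \emph{biclique}. We prove that for every monic integer polynomial $f$ there are integers $N$ and $s$ and a biclique whose chromatic polynomial is exactly $\lambda(\lambda-1)\cdots(\lambda-N+1)f(\lambda-s)$. Hence every finite Galois extension of $\bbQ$ is the splitting field of a chromatic polynomial. In particular every finite cyclic group is the Galois group of one, which solves a problem of Morgan. We treat the large clique as the root of a gain graph, expand the number of colorations in terms of heights as Forge and Zaslavsky did, and then solve for the heights.

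By the same method, every graph is an induced subgraph of a graph whose chromatic roots are all integers. This answers a question asked by Dmitriev in 1980.

We also obtain a partial converse to the theorem that rook polynomials have only real roots.
\normalsize\\

\emph{Mathematics Subject Classifications (2020)}:
{\emph{Primary} 05C31, 12F12; \emph{Secondary} 05A15, 05C22.}\\

\emph{Key words and phrases}:
{Chromatic polynomial, inverse Galois problem, biclique, rooted gain graph, list coloring, integral-root graph, rook polynomial}

\vskip20pt

\section{Factors of chromatic polynomials}\label{intro}

If one edge of $K_6$ is subdivided, the resulting graph has chromatic polynomial
$$
\lambda(\lambda-1)(\lambda-2)(\lambda-3)^3(\lambda-4).
$$
Read pointed out this example (see \cite[Section 6.1]{CM}) because the polynomial splits over $\bbQ$, like that of a chordal graph, although the graph has a chordless cycle of length $4$. It suggests two questions. Which fields can be the splitting field of a chromatic polynomial? And how far does that field restrict the graph?

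The first question is the inverse Galois problem for chromatic polynomials, whose systematic study began with Morgan \cite{Morgan}. Cycles supply the cyclotomic fields, but groups of odd order have been hard to find. Morgan asked for graphs whose chromatic polynomials have cyclic Galois groups of odd order. Gilmore found one for order $5$, and the problem for odd orders greater than $5$ was still listed as open in November 2026; see \cite{CZ} for both facts.

A related line of work concerns a single factor. Cameron and Morgan \cite{CM} conjectured that every algebraic integer has an integer translate that is a chromatic root, and they hoped that bicliques would be enough to show it. They confirmed that hope for quadratic integers and Bohn \cite{Bohn} did so for cubic integers. For the Galois problem, however, control of one factor does not suffice. It exhibits the desired group only as a quotient, since the other factors may enlarge the field.

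We therefore prescribe the entire polynomial. Theorem \ref{T:main} says that every monic integer polynomial, once translated and multiplied by a falling factorial, is the chromatic polynomial of a biclique. It follows that the splitting fields of chromatic polynomials are all the finite Galois extensions of $\bbQ$. That solves Morgan's problem, and it shows that bicliques do suffice in every degree.

The idea comes from Forge and Zaslavsky \cite{FZ}. To count lattice points they adjoined to a graph a \emph{root}, whose edges forbid colors at the other vertices, and they expanded the number of colorations as a M\"obius-weighted sum of products, with one factor $m-h(W)$ for each block $W$ of a partition. Their forbidden sets are nested, so the \emph{height} $h(W)$ is a maximum of numbers attached to vertices. We let the forbidden sets be arbitrary. Then the heights of different blocks are independent, apart from linear inequalities, and the expansion can be read as a system of equations for them. We find an approximate solution well inside the inequalities and correct it one coefficient at a time.

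The method also bears on the second question. Dmitriev \cite{Dmitriev} asked whether, for every $p\geq4$, some graph with a chordless cycle of length $p$ has only integers as chromatic roots. Examples were given for $p\leq5$ by Dong and Koh \cite{DK}, for $p=6,7$ by Dong, Teo, Koh, and Hendy \cite{DTKH}, and for a few more values by Hern\'andez and Luca \cite{HL}, who used solutions of the Prouhet--Tarry--Escott problem. To our knowledge only finitely many lengths had been obtained. In Section \ref{integral} we obtain all of them, and in fact any graph can take the place of the cycle.

Bicliques correspond to the boards of rook theory, and our proof passes through a sufficient condition for a polynomial to be a rook polynomial. Its consequences are in Section \ref{rook}.

\section{Background}\label{background}

\subsection{Basic definitions}\label{defs}

We write $[d]:=\{1,\dots,d\}$ and $(\lambda)_k:=\lambda(\lambda-1)\cdots(\lambda-k+1)$. Graphs are finite and simple. The chromatic polynomial of $G$ is $\chi_G(\lambda)$; it equals $1$ if $G$ has no vertices. Its splitting field and Galois group are taken over $\bbQ$. A \emph{$(d,N)$-biclique} is a graph whose vertex set is the disjoint union of cliques of orders $d$ and $N$.

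Throughout, $\Gamma$ is a graph with vertex set $V=[d]$, and $\Gamma[W]$ is the subgraph induced by $W\subseteq V$. For $W\neq\eset$ let
$$
\mu(W):=\sum_A(-1)^{|A|},
$$
summed over the edge sets $A$ of $\Gamma[W]$ such that $(W,A)$ is connected. If $\Gamma[W]$ is connected, this is the M\"obius invariant of its geometric lattice of closed edge sets, so it is nonzero by Rota's sign theorem \cite{Rota}. If $\Gamma[W]$ is a tree, then $\mu(W)=(-1)^{|W|-1}$.

\subsection{Rootings and heights}\label{rootings}

Adapting a term from \cite{FZ}, we call a family $c=(c_T)_{T\subseteq V}$ of nonnegative integers a \emph{rooting} of $\Gamma$. Put $N:=\sum_Tc_T$. The \emph{root colors} are $1,\dots,N$, and for each $T$ we declare $c_T$ of them to have \emph{type} $T$. A root color of type $T$ is \emph{available} at the vertices in $T$ and forbidden at the others. In the language of gain graphs, the edges of $\Gamma$ have gain $0$, there is a root vertex colored $0$, and an edge of gain $g$ runs from the root to $i$ whenever $g$ is forbidden at $i$.

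The root can be replaced by a clique. Let $G(\Gamma,c)$ consist of $\Gamma$ and $N$ new, mutually adjacent vertices, one for each root color, a vertex of type $T$ being joined also to all of $V\setminus T$. The $(d,N)$-bicliques are precisely the graphs $G(K_d,c)$.

For $\eset\neq W\subseteq V$, the number of root colors available throughout $W$ is
\begin{equation}\label{E:ell}
\ell(W):=\sum_{T\supseteq W}c_T.
\end{equation}
The height of $W$, that is, the number of colors it loses to the root, is $N-\ell(W)$. It is more convenient to work with $\ell$. Inclusion and exclusion give
\begin{equation}\label{E:c}
c_T=\sum_{W\supseteq T}(-1)^{|W\setminus T|}\ell(W)\qquad(T\neq\eset).
\end{equation}
A \emph{weighting} is any integer-valued function $\ell$ on the nonempty subsets of $V$. It comes from a rooting if and only if all the numbers \eqref{E:c} are nonnegative. The number $c_\eset$ has no effect on $\ell$, so $N$ can be increased at will.

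\subsection{The block expansion}\label{expansion}

Fix $\epsilon\in\{0,1\}$. Let $\epsilon_W:=1$ if $|W|=1$ and $\epsilon_W:=\epsilon$ if $|W|\geq2$. For a weighting $\ell$ and a set $S\subseteq V$, define
\begin{equation}\label{E:p}
p^\epsilon_S(z):=\sum_\pi\prod_{W\in\pi}\mu(W)\big(\epsilon_Wz+\ell(W)\big),
\end{equation}
where $\pi$ ranges over all partitions of $S$. This is a monic integer polynomial of degree $|S|$, with $p^\epsilon_\eset=1$. Sorting the partitions of $V$ by the block that contains $d$, we get
\begin{equation}\label{E:apex}
p^\epsilon_V=\sum_{S\subseteq[d-1]}\mu(V\setminus S)\big(\epsilon_{V\setminus S}\,z+\ell(V\setminus S)\big)\,p^\epsilon_S.
\end{equation}
The polynomials $p^\epsilon_S$ on the right do not involve the weights of sets that contain $d$.

\subsection{Colorations and boards}\label{boards}

A rooting determines a \emph{board}. Its rows are the elements of $V$, its columns are the root colors, and its cells are the pairs $(i,g)$ with $g$ available at $i$. Every board with $d$ rows arises in this way. The \emph{rook number} $r_k$ counts the sets of $k$ cells with no two in the same row or column. We take the \emph{rook polynomial} in the monic form $\sum_{k=0}^dr_kz^{d-k}$, the reverse of the customary one.

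\begin{lem}\label{L:count}
Let $\ell$ come from a rooting $c$ of $\Gamma$. Then
$$
\chi_{G(\Gamma,c)}(\lambda)=(\lambda)_N\,p^1_V(\lambda-N).
$$
If $\Gamma=K_d$, then moreover
$$
p^0_V(z)=\sum_{k=0}^dr_kz^{d-k}\qquad\text{and}\qquad p^1_V(z)=\sum_{k=0}^dr_k\,(z)_{d-k}.
$$
\end{lem}

\begin{proof}
Give each vertex $i$ a finite list $L_i$ of colors. Apply inclusion and exclusion to the set of monochromatic edges, and group the edge sets by the partitions they induce. The number of proper colorations from the lists is then
$$
\sum_\pi\prod_{W\in\pi}\mu(W)\Big|\bigcap_{i\in W}L_i\Big|.
$$
Let $L_i$ consist of the root colors available at $i$ and $z$ extra colors. If all vertices share the same extra colors, the sum is $p^1_V(z)$. If different vertices have disjoint sets of extra colors, it is $p^0_V(z)$.

The clique of $G(\Gamma,c)$ has $(\lambda)_N$ colorations in $\lambda\geq N$ colors, and each leaves $z=\lambda-N$ shared extra colors. That proves the first formula. When $\Gamma$ is complete, the $k$ vertices that receive root colors form a placement of rooks. The others can be colored in $z^{d-k}$ ways from disjoint sets and in $(z)_{d-k}$ ways from a shared set.
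\end{proof}

The lemma is not new. The expansion is Whitney's \cite{Whitney}, in the form used for lists by Donner \cite{Donner}. For nested lists it appears in \cite[Corollary 5.1]{FZ} and for bicliques in \cite[Section 4]{CM}. The connection between rook numbers and chromatic polynomials goes back to Goldman, Joichi, and White \cite{GJW}.

\section{Prescribed chromatic polynomials}\label{prescribed}

\begin{thm}\label{T:main}
For each $d\geq1$ there is a constant $C_d$ with the following property. Let $f$ be a monic integer polynomial of degree $d$ whose complex roots have modulus at most $\rho$, where $\rho\geq1$. Then for all integers $n\geq C_d\rho^2$ and $N\geq2dn$ there is a $(d,N)$-biclique $G$ such that
\begin{equation}\label{E:main}
\chi_G(\lambda)=(\lambda)_N\,f(\lambda-N+n).
\end{equation}
\end{thm}

We draw the algebraic conclusion before turning to the proof.

\begin{cor}\label{C:galois}
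Every finite Galois extension of $\bbQ$ is the splitting field of the chromatic polynomial of a biclique. Thus a finite group is the Galois group of a chromatic polynomial if and only if it is a Galois group over $\bbQ$. In particular, every finite cyclic group occurs.
\end{cor}

\begin{proof}
Let $f$ be the minimal polynomial of an algebraic integer that generates the extension. The roots of \eqref{E:main} are integers and integer translates of the roots of $f$, so they generate the same field. For the cyclic group of order $k$, choose a prime $p\equiv1\pmod k$ and take the subfield of degree $k$ in the $p$-th cyclotomic field.
\end{proof}

The corollary says nothing about which groups are Galois groups over $\bbQ$. It says that graphs impose no further restriction.

The proof of the theorem separates integrality from positivity. Call $\Gamma$ \emph{$\epsilon$-flexible} if every monic integer polynomial of degree $d$ equals $p^\epsilon_V$ for some weighting. That weighting is allowed to make the numbers \eqref{E:c} negative. The next result shows that they can be made nonnegative when the roots are real and suitably spaced.

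\begin{thm}\label{T:realize}
Let $d\geq2$, let $\Gamma$ be an $\epsilon$-flexible graph in which the vertex $d$ is adjacent to all others, and let $\kappa\geq1$. There is a constant $C$ with the following property. Suppose that
$$
F(z)=(z+a_1)(z+a_2)\cdots(z+a_d)
$$
has integer coefficients, that the $a_i$ are real, and that for some real number $t$,
\begin{equation}\label{E:spacing}
t\geq C,\qquad a_1\geq Ct,\qquad t\leq a_{i+1}-a_i\leq\kappa t\quad(1\leq i<d).
\end{equation}
Then $F=p^\epsilon_V$ for some rooting of $\Gamma$.
\end{thm}

\begin{proof}
We omit the superscript $\epsilon$. Every set $W$ containing $d$ induces a connected subgraph, so $\mu(W)\neq0$. Let $M$ be the least common multiple of these numbers $|\mu(W)|$. Let $\omega\geq M$ be sufficiently large in terms of $\Gamma$ and $\kappa$, and put
$$
C:=\max(\omega^2,\,2^{d+2}\omega).
$$
All constants implied by the $O$-notation depend only on $\Gamma$ and $\kappa$. They are independent of $\omega$, $t$, and $F$.

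For a polynomial $P$, let $\|P\|$ be the maximum of $|P(z)|$ on the complex disk $|z+a_1|\leq d\kappa t$. This norm is submultiplicative, and an $O$-estimate for a polynomial refers to it. Put $F_S:=\prod_{i\in S}(z+a_i)$, so that $F_S=O(t^{|S|})$. The disk contains every $-a_i$. Evaluation at these points shows that, for $0\leq k<d$ and real $\eta_1,\dots,\eta_{k+1}$,
\begin{equation}\label{E:lagrange}
\Big\|\sum_{i=1}^{k+1}\eta_iF_{[k+1]\setminus i}\Big\|\geq t^k\max_i|\eta_i|.
\end{equation}
In particular, the $F_{[k+1]\setminus i}$ form a basis of the real polynomials of degree at most $k$.

By flexibility there is a weighting $\ell^\circ$ for which $p_V=F$. Let $c^\circ_T$ be the corresponding integers \eqref{E:c}. We shall use only their residues modulo $M$.

\smallskip
\emph{Step 1: the larger blocks.}
For $|T|\geq2$ choose an integer $c_T\equiv c^\circ_T\pmod M$ with
$$
\omega t\leq c_T\leq2\omega t.
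$$
There is one exception: if $\epsilon=1$, choose $c_V\equiv c_V^\circ\pmod M$ instead with
$$
a_1-2^{d+1}\omega t-M<c_V\leq a_1-2^{d+1}\omega t.
$$
This too is at least $\omega t$, because $a_1\geq2^{d+2}\omega t$. Now \eqref{E:ell} defines $\ell(W)$ for $|W|\geq2$. For either value of $\epsilon$ we have
\begin{equation}\label{E:big}
\ell(W)\equiv\ell^\circ(W)\pmod M,\qquad\epsilon z+\ell(W)=O(\omega t)\qquad(|W|\geq2).
\end{equation}

\smallskip
\emph{Step 2: the singletons.}
Put $\ell(\{i\})=a_i+\sigma_i$, where for the moment the $\sigma_i$ are any real numbers of size $O(\omega)$. Write \eqref{E:p} as
$$
p_S=\prod_{i\in S}(z+a_i+\sigma_i)+Q_S^\sigma,
$$
where $Q_S^\sigma$ collects the partitions that have a block of size at least $2$. Its degree is less than $|S|$. If such a partition has $j$ singletons and $b\geq1$ larger blocks, then $j+2b\leq|S|$. By \eqref{E:big} its term is
$$
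O\big(t^j(\omega t)^b\big)=O\big(t^{|S|}(\omega/t)^b\big)=O(\omega t^{|S|-1}).
$$
Replacing $\sigma$ by $0$ alters that term by $O(\omega t^{j-1}(\omega t)^b)=O(\omega^2t^{|S|-2})$. Since $\omega^2\leq t$, we obtain
\begin{equation}\label{E:near}
p_S=F_S+O(\omega t^{|S|-1})
\end{equation}
and, on expanding the product to first order in $\sigma$,
\begin{equation}\label{E:first}
p_V=F+\sum_{i=1}^d\sigma_iF_{V\setminus i}+Q_V^0+O(t^{d-1}).
\end{equation}

As $Q^0_V=O(\omega t^{d-1})$, inequality \eqref{E:lagrange} lets us write $-Q_V^0=\sum_i\tau_iF_{V\setminus i}$ with real $\tau_i=O(\omega)$. Choose $\sigma_i\in[\tau_i,\tau_i+M)$ so that $a_i+\sigma_i$ is an integer congruent to $\ell^\circ(\{i\})$ modulo $M$. Then $\ell$ is a weighting congruent to $\ell^\circ$, and \eqref{E:first} yields
\begin{equation}\label{E:error}
F-p_V=O(t^{d-1}),\qquad F-p_V\in M\bbZ[z].
\end{equation}

The singleton types have
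$$
c_{\{i\}}=a_i+\sigma_i-\sum_{T\ni i,\ |T|\geq2}c_T.
$$
The unexceptional terms of the sum total at most $2^d\omega t$. Hence, for either $\epsilon$, we have $c_{\{i\}}\geq2^{d+1}\omega t-2^d\omega t-O(\omega)$. Therefore
\begin{equation}\label{E:room}
c_T\geq\omega t\qquad\text{for every }T\neq\eset.
\end{equation}

\smallskip
\emph{Step 3: rounding.}
Let $P:=(F-p_V)/M$, an integer polynomial of degree less than $d$. We claim that
\begin{equation}\label{E:short}
P=\sum_{S\subseteq[d-1]}e_Sp_S\qquad\text{with integers }e_S=O(t).
\end{equation}
By \eqref{E:error} and Cauchy's inequality, the coefficient of $z^{d-1}$ in $P$ is $O(1)$. Take it as $e_{[d-1]}$ and put $P_{d-2}:=P-e_{[d-1]}p_{[d-1]}$. The following statement then holds for $k=d-2$:
\begin{equation}\label{E:induct}
P_k\in\bbZ[z],\qquad\deg P_k\leq k,\qquad P_k=O(t^{k+1}).
\end{equation}

Suppose it holds for some $k$ with $0\leq k\leq d-2$. By \eqref{E:near}, each $p_{[k+1]\setminus i}$ differs from $F_{[k+1]\setminus i}$ by $O(t^k/\omega)$, hence by at most $t^k/(2d)$ in norm. So \eqref{E:lagrange} remains true for the $p_{[k+1]\setminus i}$ if its right side is halved. These polynomials therefore form a basis, and
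$$
P_k=\sum_{i=1}^{k+1}\eta_i\,p_{[k+1]\setminus i}\qquad\text{with real }\eta_i=O(t).
$$
They are all monic of degree $k$, so $\sum_i\eta_i$ is the coefficient of $z^k$ in $P_k$, an integer. Round $\eta_1,\dots,\eta_k$ down and adjust $\eta_{k+1}$ to preserve the sum. This gives integers $e_{[k+1]\setminus i}$, each within $d$ of $\eta_i$. The polynomial
$$
P_{k-1}:=P_k-\sum_ie_{[k+1]\setminus i}\,p_{[k+1]\setminus i}
=\sum_i\big(\eta_i-e_{[k+1]\setminus i}\big)p_{[k+1]\setminus i}
$$
has integer coefficients by the first expression. By the second it has degree less than $k$ and is $O(t^k)$. Thus \eqref{E:induct} holds for $k-1$. We end with $P_{-1}=0$, and taking the unused $e_S$ to be $0$ proves \eqref{E:short}.

\smallskip
\emph{Step 4: correction.}
For each $S\subseteq[d-1]$, add the integer $Me_S/\mu(V\setminus S)$ to $\ell(V\setminus S)$. By \eqref{E:apex} this adds exactly $MP$ to $p_V$, which becomes $F$. By \eqref{E:c} and \eqref{E:short}, each $c_T$ changes by $O(t)$. The implied constant is independent of $\omega$, so by \eqref{E:room} every $c_T$ with $T\neq\eset$ stays positive when $\omega$ is large. The corrected weighting therefore comes from a rooting.
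\end{proof}

Step 3 is successive rounding of a familiar kind; compare Babai's nearest-plane procedure \cite{Babai}. What matters here is that the error left by the blocks of one size is small enough for those of the next size to absorb.

To verify flexibility we use \eqref{E:apex} once more.

\begin{lem}\label{L:criterion}
Suppose that, for some weighting, the polynomials $\mu(V\setminus S)p_S^\epsilon$ with $S\subseteq[d-1]$ generate the additive group of integer polynomials of degree less than $d$. Then $\Gamma$ is $\epsilon$-flexible.
\end{lem}

\begin{proof}
If $F\in\bbZ[z]$ is monic of degree $d$, write $F-p_V^\epsilon=\sum_Sx_S\,\mu(V\setminus S)p_S^\epsilon$ with integers $x_S$, and add $x_S$ to $\ell(V\setminus S)$.
\end{proof}

\begin{lem}\label{L:complete}
For $d\geq2$ the complete graph $K_d$ is $0$-flexible.
\end{lem}

\begin{proof}
Give weight $1$ to the pairs $\{i,i+1\}$ with $1\leq i\leq d-2$ and to the singleton $\{d-1\}$, and weight $0$ to all other sets. Define the Chebyshev polynomials $u_k$ by $u_{-1}=0$, $u_0=1$, and $u_{k+1}=zu_k-u_{k-1}$.

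Let $a,b\geq0$ with $a+b=d-2$. Deleting $a+1$ from $[d-1]$ leaves an initial interval of $a$ elements and a final interval of $b$ elements. The only blocks that contribute to \eqref{E:p} are singletons and consecutive pairs, and each such pair contributes $-1$. Consequently
$$
p^0_{[d-1]\setminus\{a+1\}}=u_a(u_b+u_{b-1}).
$$
Iterating the identity $u_au_b=u_{a+b}+u_{a-1}u_{b-1}$ turns the right side into $u_{d-2}+u_{d-3}+\dots+u_j$, where $j=a-b$ if $a\geq b$ and $j=b-a-1$ if $a<b$. As $a$ runs from $0$ to $d-2$, the index $j$ takes each value from $0$ to $d-2$ once. Hence these polynomials generate $u_0,\dots,u_{d-2}$.

Together with $p^0_{[d-1]}$, which is monic of degree $d-1$, they generate all integer polynomials of degree less than $d$. For each set $S$ we have used, $|V\setminus S|\leq2$ and so $\mu(V\setminus S)=\pm1$. Lemma \ref{L:criterion} applies.
\end{proof}

The polynomial $f$ of Theorem \ref{T:main} need not have real roots. But by Lemma \ref{L:count} we may prescribe $p_V^0$ in place of $p_V^1$, and after a large translation that change of basis produces the spacing we need.

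\begin{proof}[Proof of Theorem \ref{T:main}]
If $d=1$, use one vertex at which $f(n)$ of the $N$ root colors are available; $C_1=1$ will do. Now let $d\geq2$. Define integers $r_0=1,r_1,\dots,r_d$ and a polynomial $F$ by
$$
f(z+n)=\sum_{k=0}^dr_k\,(z)_{d-k},\qquad F(z):=\sum_{k=0}^dr_kz^{d-k}.
$$
Since $z\,(z)_k=(z)_{k+1}+k(z)_k$, the linear map $(z)_k\mapsto z^k$ converts multiplication by $z$ into the operator $z+z\frac{d}{dz}$. Therefore
$$
F=f\Big(n+z+z\frac{d}{dz}\Big)1.
$$
Substitute $z=-n+\sqrt n\,\xi$ and write $\partial=d/d\xi$. The operator in parentheses becomes $\sqrt n\,(\xi-\partial+n^{-1/2}\xi\partial)$. If $f(z)=\sum_jf_jz^j$, it follows that
\begin{equation}\label{E:hermite}
n^{-d/2}F(-n+\sqrt n\,\xi)=\sum_{j=0}^df_j\,n^{(j-d)/2}\big(\xi-\partial+n^{-1/2}\xi\partial\big)^j1.
\end{equation}
We have $|f_j|\leq\binom dj\rho^{d-j}$. So for $n\geq\rho^2$ the coefficients of \eqref{E:hermite} differ from those of $(\xi-\partial)^d1$ by at most $\rho/\sqrt n$ times a constant depending on $d$.

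Now $(\xi-\partial)^d1$ is the Hermite polynomial of degree $d$, which has $d$ distinct real roots. Call them $-\theta_i$, with $\theta_1<\dots<\theta_d$, and let $\gamma$ be the least gap between them. If $C_d$ is large, \eqref{E:hermite} changes sign within $\gamma/4$ of each one. Thus $F=\prod_i(z+a_i)$ with real $a_i$ satisfying
$$
|a_i-n-\theta_i\sqrt n\,|\leq\tfrac14\gamma\sqrt n.
$$
Put $t=\frac12\gamma\sqrt n$ and $\kappa=1+2(\theta_d-\theta_1)/\gamma$. After enlarging $C_d$ we have \eqref{E:spacing}, and also $r_1=\sum_ia_i\leq2dn$.

Theorem \ref{T:realize} and Lemma \ref{L:complete} provide a rooting of $K_d$ with $p_V^0=F$. By Lemma \ref{L:count} its rook numbers are the $r_k$, and so $p_V^1(z)=f(z+n)$. The board has $r_1$ cells, hence at most $2dn$ nonempty columns, so we can choose $c_\eset$ to make the number of root colors equal to $N$. The first formula of Lemma \ref{L:count} is now \eqref{E:main}.
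\end{proof}

\section{Rook polynomials}\label{rook}

The roots of a rook polynomial are real \cite{HeLi,Nijenhuis}. Theorem \ref{T:realize}, with Lemmas \ref{L:count} and \ref{L:complete}, gives a partial converse.

\begin{thm}\label{T:rook}
For $d\geq2$ and $\kappa\geq1$ there is a constant $C$ such that every integer polynomial $\prod_{i=1}^d(z+a_i)$, with real $a_i$ satisfying \eqref{E:spacing} for some $t$, is the rook polynomial of a board with $d$ rows.
\end{thm}

A board with at most $m$ cells obviously has $0\leq r_k\leq m^k$. A positive proportion of the sequences allowed by this bound actually occur.

\begin{cor}\label{C:density}
For fixed $d\geq2$, the boards with $d$ rows and at most $m$ cells have $\Theta(m^{d(d+1)/2})$ different rook polynomials.
\end{cor}

\begin{proof}
Only the lower bound needs proof. Take $C$ for $\kappa=3$. For a small $\delta>0$, choose $\alpha_1>C\delta$ and $\alpha_{i+1}=\alpha_i+2\delta$ with $\sum_i\alpha_i<1$. Let $s_k$ be the $k$-th elementary symmetric function of the $\alpha_i$. Simple real roots stay real and move continuously under small real perturbations. Hence there is $\eta>0$ such that, for large $m$, any integers $r_k$ with $|r_k/m^k-s_k|<\eta$ for $1\leq k\leq d$ give a polynomial $z^d+\sum_{k\geq1}r_kz^{d-k}$ that satisfies \eqref{E:spacing} with $t=\delta m$ and has $r_1\leq m$. There are at least $\prod_k\eta m^k$ choices when $m$ is large.
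\end{proof}

The \emph{matching polynomial} of a graph of order $v$ is $\sum_k(-1)^km_kx^{v-2k}$, where $m_k$ counts the matchings with $k$ edges. Its roots are real as well \cite{HeLi}. That is the only restriction on its splitting field.

\begin{cor}\label{C:matching}
The splitting fields of rook polynomials, and also those of matching polynomials, are precisely the totally real finite Galois extensions of $\bbQ$.
\end{cor}

\begin{proof}
The field $\bbQ$ is trivial to obtain. Let $K$ be totally real and Galois of degree $d\geq2$, and let $\theta_1<\dots<\theta_d$ be the conjugates of an algebraic integer that generates it. For a large integer $n$, the numbers $a_i=(n+\theta_i)^2$ satisfy \eqref{E:spacing} with $\kappa$ fixed and $t$ proportional to $n$. They are $d$ distinct conjugates in $K$, so the rook polynomial $\prod_i(z+a_i)$ has splitting field $K$. The bipartite graph whose edges are the cells of the board has matching polynomial $\prod_i(x^2-a_i)$ times a power of $x$. Its nonzero roots are $\pm(n+\theta_i)$, which also generate $K$.
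\end{proof}

\section{Integral roots}\label{integral}

Here we apply Theorem \ref{T:realize} with $\epsilon=1$ and with a graph $\Gamma$ built around a given one.

\begin{thm}\label{T:integral}
Every graph $H$ is an induced subgraph of a graph whose chromatic roots are all integers.
\end{thm}

Taking $H$ to be a cycle answers Dmitriev's question.

\begin{cor}\label{C:dmitriev}
For every $p\geq4$ there is a graph that has a chordless cycle of length $p$ and only integers as chromatic roots.
\end{cor}

\begin{proof}[Proof of Theorem \ref{T:integral}]
Let $H$ have $s\geq1$ vertices. Attach two pendant vertices $u'$ and $u''$ to each vertex $u$ of $H$, and then add one vertex adjacent to everything. Call the result $\Gamma$. It has $d=3s+1$ vertices, and we number the last one $d$. We show that $\Gamma$ is $1$-flexible.

Give weight $-1$ to each pair $\{u,u''\}$ and weight $0$ to all other sets. Let $A$ be the group generated by the polynomials in Lemma \ref{L:criterion}. It suffices to find in $A$ a monic polynomial of each degree from $0$ to $3s$. If $V(H)\subseteq S\subseteq[d-1]$, then $V\setminus S$ induces a star, so $\mu(V\setminus S)=\pm1$ and $p^1_S\in A$. That covers the degrees from $s$ to $3s$.

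For a degree $k<s$, choose $Y\subseteq V(H)$ with $|Y|=s-k$. For $Z\subseteq Y$ put
$$
S_Z:=V(H)\cup\{u'':u\in Z\}\cup\{u':u\in Y\setminus Z\}.
$$
If all weights were $0$, then $p^1_S$ would be the chromatic polynomial of $\Gamma[S]$, by Lemma \ref{L:count}. Our weighting adds $1$ to the factor of each block $\{u,u''\}$. Expand \eqref{E:p} according to the set $X$ of vertices $u$ at which this added $1$ is taken. What remains of $\Gamma[S_Z]$ is $H\setminus X$ with one pendant vertex at each element of $Y\setminus X$. Hence
$$
p^1_{S_Z}(z)=\sum_{X\subseteq Z}(z-1)^{|Y\setminus X|}\,\chi_{H\setminus X}(z).
$$
The summand does not depend on $Z$, so inclusion and exclusion give
$$
\chi_{H\setminus Y}(z)=\sum_{Z\subseteq Y}(-1)^{|Y\setminus Z|}\,p^1_{S_Z}(z)\in A.
$$
This is monic of degree $k$. Thus $\Gamma$ is $1$-flexible.

Now apply Theorem \ref{T:realize} with $\kappa=1$, an integer $t\geq C$, and $a_i=t^2+it$. We get a rooting $c$ for which, by Lemma \ref{L:count},
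\begin{equation}\label{E:split}
\chi_{G(\Gamma,c)}(\lambda)=(\lambda)_N\prod_{i=1}^d(\lambda-N+a_i).
\end{equation}
The graph $G(\Gamma,c)$ contains $H$ as an induced subgraph.
\end{proof}

We may take $N\geq a_d$. Then \eqref{E:split} is also the chromatic polynomial of a chordal graph, namely $K_N$ together with $d$ pairwise nonadjacent vertices of degrees $N-a_i$. So a graph can have the chromatic polynomial of a chordal graph while containing any induced subgraph whatever.

Chromatic polynomials multiply over disjoint unions. Theorem \ref{T:integral} and Corollary \ref{C:galois} therefore combine as follows.

\begin{cor}\label{C:both}
For every graph $H$ and every finite Galois extension $K$ of $\bbQ$, some graph containing $H$ as an induced subgraph has a chromatic polynomial with splitting field $K$.
\end{cor}

\section{Examples}\label{examples}

We abbreviate $\ell(\{1,2\})$ to $\ell_{12}$, and similarly for other sets and for $c$.

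\subsection{Two rows}

For $\Gamma=K_2$ the expansion is
$$
p_V^\epsilon(z)=(z+\ell_1)(z+\ell_2)-(\epsilon z+\ell_{12}).
$$
Read's graph is the rooting whose only nonzero entries are $c_1=1$ and $c_2=4$. It has $N=5$ and $p_V^1=(z+2)^2$, which gives the polynomial $(\lambda)_5(\lambda-3)^2$ of Section \ref{intro}.

This case also shows that Theorem \ref{T:rook} needs more than real roots. If $1\leq\ell_1\leq\ell_2$, then $r_2\geq\ell_1(\ell_2-1)\geq\frac12r_1-1$. So $z^2+mz+1$ belongs to no board with two rows when $m\geq5$, although its roots are negative and far apart.

\subsection{The cube root of two}

For $\Gamma=K_3$ we have
$$
p_V^0(z)=\prod_{i=1}^3(z+\ell_i)-\ell_{12}(z+\ell_3)-\ell_{13}(z+\ell_2)-\ell_{23}(z+\ell_1)+2\ell_{123}.
$$
Let $f(z)=z^3-2$, a case covered by Bohn's theorem, and take $n=13$. The rook polynomial we need is
$$
F(z)=z^3+42z^2+547z+2195.
$$
Choose $c_2=c_3=5$, $c_{12}=2$, $c_{13}=c_{23}=7$, and all other $c_T=0$. Then $(\ell_1,\ell_2,\ell_3)=(9,14,19)$ and
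$$
p_V^0=(z^3+42z^2+563z+2394)-(16z+199)=F.
$$
We obtain a $(3,26)$-biclique with chromatic polynomial $(\lambda)_{26}\big((\lambda-13)^3-2\big)$.

\subsection{The size of the translation}

The exponent of $\rho$ in Theorem \ref{T:main} cannot be lowered when $d\geq2$. Take $f(z)=z^d+\rho^2z^{d-2}$ with $\rho$ a positive integer, and suppose a $(d,N)$-biclique satisfies \eqref{E:main} with $n\geq0$. Expanding $f(z+n)$ in falling factorials gives
$$
r_1=dn+\binom d2,\qquad r_2\geq\binom d2n^2+\rho^2.
$$
On the other hand, $r_2\leq\sum_{i<j}\ell_i\ell_j\leq\binom d2(r_1/d)^2$. Hence
$$
\rho^2\leq\binom d2(d-1)\Big(n+\frac{d-1}4\Big).
$$

We have made no attempt to economize in the dependence on $d$, and the graphs our proof produces are very large. We do not know the least order of a graph whose chromatic polynomial has a cyclic Galois group of order $7$.

\begin{thebibliography}{99}

\bibitem{Babai} L.~Babai, On Lov\'asz' lattice reduction and the nearest lattice point problem. \emph{Combinatorica} 6 (1986), 1--13.

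\bibitem{Bohn} A.~Bohn, Chromatic polynomials of complements of bipartite graphs. \emph{Graphs Combin.} 30 (2014), 287--301. arXiv:1103.1355.

\bibitem{CM} P.~J.~Cameron and K.~Morgan, Algebraic properties of chromatic roots. \emph{Electron.\ J.\ Combin.} 24 (2017), no.~1, Paper P1.21. arXiv:1610.00424.

\bibitem{CZ} J.~L.~Cosme-\'Alvarez and A.~Zenteno, On the inverse Galois problem for domination polynomials. arXiv:2611.37797 (2026).

\bibitem{Dmitriev} I.~G.~Dmitriev, Weakly cyclic graphs with integral chromatic spectra (in Russian). \emph{Metody Diskret.\ Analiz.} 34 (1980), 3--7.

\bibitem{DK} F.~M.~Dong and K.~M.~Koh, Non-chordal graphs having integral-root chromatic polynomials. \emph{Bull.\ Inst.\ Combin.\ Appl.} 22 (1998), 67--77.

\bibitem{DTKH} F.~M.~Dong, K.~L.~Teo, K.~M.~Koh, and M.~D.~Hendy, Non-chordal graphs having integral-root chromatic polynomials II. \emph{Discrete Math.} 245 (2002), 247--253.

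\bibitem{Donner} Q.~Donner, On the number of list-colorings. \emph{J.\ Graph Theory} 16 (1992), 239--245.

\bibitem{FZ} D.~Forge and T.~Zaslavsky, Lattice point counts for the Shi arrangement and other affinographic hyperplane arrangements. \emph{J.\ Combin.\ Theory Ser.\ A} 114 (2007), 97--109.

\bibitem{GJW} J.~R.~Goldman, J.~T.~Joichi, and D.~E.~White, Rook theory III. Rook polynomials and the chromatic structure of graphs. \emph{J.\ Combin.\ Theory Ser.\ B} 25 (1978), 135--142.

\bibitem{HeLi} O.~J.~Heilmann and E.~H.~Lieb, Theory of monomer-dimer systems. \emph{Comm.\ Math.\ Phys.} 25 (1972), 190--232.

\bibitem{HL} S.~Hern\'andez and F.~Luca, Integer roots chromatic polynomials of non-chordal graphs and the Prouhet--Tarry--Escott problem. \emph{Graphs Combin.} 21 (2005), 319--323.

\bibitem{Morgan} K.~Morgan, Galois groups of chromatic polynomials. \emph{LMS J.\ Comput.\ Math.} 15 (2012), 281--307.

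\bibitem{Nijenhuis} A.~Nijenhuis, On permanents and the zeros of rook polynomials. \emph{J.\ Combin.\ Theory Ser.\ A} 21 (1976), 240--244.

\bibitem{Rota} G.-C.~Rota, On the foundations of combinatorial theory I. Theory of M\"obius functions. \emph{Z.\ Wahrsch.\ Verw.\ Gebiete} 2 (1964), 340--368.

\bibitem{Whitney} H.~Whitney, A logical expansion in mathematics. \emph{Bull.\ Amer.\ Math.\ Soc.} 38 (1932), 572--579.

\end{thebibliography}

\end{document}
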